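\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A single-mode BKM criterion]{A single-mode Beale-Kato-Majda criterion on parabolic time windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Leray-Hopf solution of the 3D Navier-Stokes equations is regular at time $T$ if each high Littlewood-Paley block of the vorticity is small in $L^1_tL^\infty_x$ on its own parabolic time window. This was conjectured by X.~Luo. Smallness is needed only on average over the blocks, a force is allowed, and the criterion can be localized in space. It follows from a logarithmic bound on a wavenumber, which also gives regularity when the low modes are controlled only on a small proportion of times. In addition we confirm Luo's conjecture on the rate at which a solution can approach its blowup profile in $L^r$, $2\le r\le 3$.
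\end{abstract}
\maketitle

\section{Introduction}
We study the incompressible Navier-Stokes equations with unit viscosity,
\begin{equation}\label{eq:NSE}
\begin{aligned}
&\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla\pi=f,\\
&\nabla\cdot u=0,
\end{aligned}
\end{equation}
on $\Omega\times[0,T)$, where $\Omega=\R^3$ or $\mathbb T^3$ and $f\in L^2(0,T;L^2)$. We write $\omega=\nabla\times u$ for the vorticity and $\omega_p$ for its Littlewood-Paley block at frequency $\lambda_p=2^p$.

Finite energy weak solutions exist for all time \cite{Leray}, and one would like to know which quantities detect their singularities. By the theorem of Beale, Kato and Majda \cite{BKM}, a regular solution continues past $T$ if $\int_0^T\|\omega\|_\infty\,dt<\infty$. Planchon \cite{Pl} showed that the blocks may be integrated one at a time: it is enough that
\begin{equation}\label{eq:Pl}
\lim_{\epsilon\to0}\sup_p\int_{T-\epsilon}^T\|\omega_p\|_\infty\,dt\le\delta
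\end{equation}
for a small constant $\delta$.

Viscosity makes part of this information unnecessary. Let $Q(t)$ be the least index such that $\|u_p(t)\|_\infty<c_0\lambda_p$ for all $p>Q(t)$, with $c_0$ small. Cheskidov and Shvydkoy \cite{CS} and Cheskidov and Dai \cite{CD} obtained regularity from the respective conditions
\begin{equation}\label{eq:CSD}
\int_0^T\sup_{p\le Q(t)}\|\omega_p\|_\infty\,dt<\infty,
\qquad
\limsup_{p\to\infty}\int_{T/2}^T1_{p\le Q(t)}\|\omega_p\|_\infty\,dt\le\delta .
\end{equation}
See \cite{BG} for frequency localized criteria of Ladyzhenskaya-Prodi-Serrin type. Luo \cite{Luo} then found a criterion whose localization does not depend on the solution. For suitable universal constants $c$ and $\delta$, an unforced solution that is regular on $(0,T)$ stays regular at $T$ if
\begin{equation}\label{eq:Luo}
\limsup_{p\to\infty}\int_{T-c\lambda_p^{-2}}^T\|\nabla u_{\le p}\|_\infty\,dt\le\delta .
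\end{equation}
This condition involves all the modes below $\lambda_p$ at once, so it is hard to compare with \eqref{eq:Pl} and \eqref{eq:CSD}. As a common strengthening, Luo conjectured \cite[Remark 1.4]{Luo} that regularity is equivalent to
\begin{equation}\label{eq:conj}
\limsup_{p\to\infty}\int_{T-c\lambda_p^{-2}}^T\|\omega_p\|_\infty\,dt\lesssim1 .
\end{equation}
As in \cite[Remark 1.5]{Luo}, we read the right side as a suitable universal constant; see also Remark \ref{rem:sharp}. Summing \eqref{eq:conj} over the blocks bounds the integral in \eqref{eq:Luo} only by a multiple of $p$.

\subsection{Main results}
Our first result proves the conjecture. We say that $u$ is \emph{regular at $T$} if $u\in L^\infty(T-\epsilon,T;H^1)$ for some $\epsilon>0$, and \emph{singular at $T$} otherwise. We set
\[
I_p=\big[T-\tfrac14\lambda_p^{-2},T\big)\cap[0,T).
\]

\begin{theorem}\label{thm:BKM}
There is a universal constant $\delta_{BKM}>0$ such that, for every Leray-Hopf solution $u$ of \eqref{eq:NSE} on $[0,T)$, the following are equivalent:
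\begin{enumerate}
\item[(i)] $u$ is regular at $T$;
\item[(ii)] $\displaystyle\limsup_{p\to\infty}\int_{I_p}\|\omega_p\|_\infty\,dt\le\delta_{BKM}$;
\item[(iii)] $\displaystyle\liminf_{N\to\infty}\frac1N\sum_{p=0}^N\int_{I_p}\|\omega_p\|_\infty\,dt\le\delta_{BKM}$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:conj} characterizes regularity for every $c\ge\frac14$, and $u$ need not be regular before $T$.

We derive Theorem \ref{thm:BKM} from a statement in which no norm of the solution is integrated in time. For $\delta>0$ define
\begin{equation}\label{eq:kappa}
q_\delta(t)=\sup\Big\{q\ge0:\ \sum_{p=0}^q\|\omega_p(t)\|_\infty\le\frac{\delta}{T-t}\Big\},
\qquad \kappa_\delta(t)=\tfrac32\lambda_{q_\delta(t)} .
\end{equation}
We put $\kappa_\delta(t)=0$ if the set is empty and $\kappa_\delta(t)=\infty$ if it is unbounded. The factor $\frac32$ appears because the Fourier transforms of $u_{\le q}$ and $u$ agree for $|\xi|\le\frac32\lambda_q$.

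\begin{theorem}\label{thm:wave}
There are universal constants $\delta_0,C_0>0$, with $C_0\delta_0\le\frac1{100}$, for which the following holds. If a Leray-Hopf solution of \eqref{eq:NSE} is singular at $T$ and $0<\delta\le\delta_0$, then there are $t_0<T$ and $C<\infty$ such that
\begin{equation}\label{eq:wave}
\int_{t_0}^t\kappa_\delta(s)^2\,ds\le\Big(\frac14+C_0\delta\Big)\log\frac1{T-t}+C
\qquad\text{for all }t\in(t_0,T).
\end{equation}
\end{theorem}

Because a force is allowed in Theorem \ref{thm:BKM}, the criterion can also be localized in space.

\begin{theorem}\label{thm:local}
Let $\Omega=\R^3$, let $f\in L^\infty(0,T;H^m)$ for every $m$, and let $u$ be a Leray-Hopf solution that is regular on $(0,T)$. If
\[
\liminf_{N\to\infty}\frac1N\sum_{p=0}^N\int_{I_p}\|\omega_p\|_{L^\infty(B_R(x_0))}\,dt\le\delta_{BKM}
\]
for some $x_0\in\R^3$ and $R>0$, then $u$ is bounded on $B_\epsilon(x_0)\times(T-\epsilon^2,T)$ for some $\epsilon>0$.
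\end{theorem}

Luo deduced from \eqref{eq:Luo} that at a blowup the $L^r$ norm of the low modes, $2\le r\le3$, cannot decay faster than scaling predicts \cite[Theorem 1.3]{Luo}. He conjectured a similar bound for $\|u(t)-u(T-)\|_r$, where $u(T-)$ is the weak limit of $u(t)$. We prove this by a separate short argument.

\begin{theorem}\label{thm:rate}
There is a universal constant $\delta_L>0$ with the following property. Let $\Omega=\R^3$ and $f=0$. If a Leray-Hopf solution is regular on $(0,T)$ and singular at $T$, then
\[
\limsup_{t\to T-}\,(T-t)^{\frac{r-3}{2r}}\|u(t)-u(T-)\|_r\ge\delta_L
\qquad\text{for every }2\le r\le3 .
\]
\end{theorem}

\subsection{Some remarks on the main results}

\begin{remark}
Up to the values of the small constants, Theorem \ref{thm:BKM} contains the Navier-Stokes criteria \eqref{eq:Pl}, \eqref{eq:CSD} and \eqref{eq:Luo}. For \eqref{eq:Pl} this is immediate. For \eqref{eq:CSD}, the times in $I_p$ at which $p>Q(t)$ contribute $O(c_0)$ to the integral in (ii). For \eqref{eq:Luo}, write $u_p=u_{\le p}-u_{\le p-1}$. Condition (ii) also holds when $\limsup_p\sup_{I_p}\lambda_p^{-1}\|u_p\|_\infty$ is small, which recovers \cite[Theorem 1.2]{Luo}.
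\end{remark}

\begin{remark}
Theorem \ref{thm:wave} gives regularity even if nothing is assumed at most times. Define $q(t)$ by $\lambda_{q(t)}\le(T-t)^{-1/2}<\lambda_{q(t)+1}$, fix $b\in\N$, and let $G$ be the set of times at which
\[
\sum_{p=0}^{q(t)+b}\|\omega_p(t)\|_\infty\le\frac{\delta_0}{T-t}.
\]
For $t\in G$ near $T$ we have $\kappa_{\delta_0}(t)^2\ge\frac9{16}4^b(T-t)^{-1}$. Hence $u$ is regular at $T$ as soon as the upper logarithmic density of $G$ satisfies
\[
\limsup_{t\to T-}\frac1{|\log(T-t)|}\int_{G\cap(0,t)}\frac{ds}{T-s}\ge4^{-b}.
\]
By Bernstein's inequality, a solution that is singular at $T$ therefore obeys
\[
\|u_{\le q(t)+b+1}(t)\|_r\gtrsim_b(T-t)^{\frac{3-r}{2r}},\qquad 2\le r\le\infty,
\]
outside a set of upper logarithmic density less than $4^{-b}$. In \cite[Theorem 1.3]{Luo} a bound of this kind is obtained along a sequence of times.
\end{remark}

\begin{remark}\label{rem:sharp}
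Singular solutions with a smooth force were constructed in \cite{OAI}; see also \cite{LR}. So Theorem \ref{thm:wave} is not vacuous. Its optimality, and that of Theorem \ref{thm:BKM}, is tied to Type I blowup. If $\|u(t)\|_\infty\le K(T-t)^{-1/2}$, then
\[
\int_{T-c\lambda_p^{-2}}^T\|\omega_p\|_\infty\,dt\lesssim K\sqrt c,
\qquad
\kappa_\delta(t)\gtrsim\frac{\delta}{K\sqrt{T-t}}\quad\text{for $t$ near }T.
\]
A single singular solution of this kind would show that smallness in (ii) cannot be replaced by finiteness, that the windows cannot have length $o(\lambda_p^{-2})$, and that the logarithm in \eqref{eq:wave} is the correct order. According to \cite[Section 1.3]{LR}, Alp\"oge and Buckmaster have announced an unforced Type I blowup. None of our proofs depends on this announcement.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:BKM} works for windows of length $c\lambda_p^{-2}$ with any $c>\frac8{27}\log2\approx0.205$, the threshold then depending on $c$. We do not know whether every $c>0$ is possible, nor whether the coefficient $\frac14$ in \eqref{eq:wave} is sharp. The restriction on $c$ depends on the choice of blocks. With $\lambda_p^{-2}\Delta e^{\lambda_p^{-2}\Delta}\omega$ in place of $\omega_p$, every $c>0$ is allowed, because this block controls $\omega_{p+b}$ in $L^\infty$ for each fixed $b$.
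\end{remark}

\begin{remark}
The proof in \cite{Luo} estimates the energy flux of $u$. We instead compare $u$ with an auxiliary solution $v$ that is driven towards the modes of $u$ below $\kappa_\delta(t)$. This feedback is the nudging of Azouani, Olson and Titi \cite{AOT}. It was applied to the 3D equations by Biswas and Price \cite{BP}, and Balakrishna and Biswas \cite{BB} used it to obtain regularity from an $H^1$ bound, uniform in time, on a fixed set of low modes. Here the cutoff and the strength of the feedback are merely measurable in time, and $v$ is estimated in $B^1_{\infty,1}$, uniformly in both. Up to a small power of $T-t$, the distance $\|u-v\|_2$ then decays like $\exp(-\int\kappa_\delta^2)$, while a singularity keeps it above a multiple of $(T-t)^{1/4}$. The splitting into a regular solution and a finite energy remainder, used in this last step and in Theorem \ref{thm:rate}, goes back to Calder\'on \cite{Cal}.
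\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:2} fixes notation and recalls standard facts. In Section \ref{sec:3} we construct the nudged solution and bound its gradient. Section \ref{sec:4} estimates its distance to $u$ from below and from above. The four theorems are proved in Section \ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Notations}
The constant implied by $A\lesssim B$ is universal unless a subscript indicates otherwise. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, and $\PP$ for the Leray projection. Matrices carry the Frobenius norm. Functions on $\mathbb T^3$ are viewed as periodic functions on $\R^3$, and all convolutions are taken over $\R^3$.

\subsection{Littlewood-Paley decomposition}
Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge1$. Set
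\[
\Delta_{-1}=\chi(D),\qquad \Delta_p=\chi(D/\lambda_{p+1})-\chi(D/\lambda_p)\quad(p\ge0),
\]
and $\Delta_p=0$ for $p<-1$. We write $u_p=\Delta_pu$ and $u_{\le q}=\sum_{p\le q}u_p$, so that $u_{\le q}=\chi(D/\lambda_{q+1})u$ for $q\ge-1$. For $p\ge0$ the spectrum of $u_p$ lies in
\[
\mathcal A_p=\{\tfrac34\lambda_p\le|\xi|\le2\lambda_p\}.
\]
Bernstein's inequality and the Biot-Savart law (see \cite{BCD}) give, for divergence-free $u$,
\begin{equation}\label{eq:Bern}
\|\nabla u_p\|_\infty\lesssim\lambda_p\|u_p\|_\infty\lesssim\lambda_p^{1+3/r}\|u_p\|_r\quad(p\ge-1),
\qquad
\lambda_p\|u_p\|_\infty\lesssim\|\omega_p\|_\infty\quad(p\ge0).
\end{equation}
In particular $\|\nabla u\|_\infty\lesssim\|u\|_{B^1_{\infty,1}}:=\sum_{p\ge-1}\lambda_p\|u_p\|_\infty$.

\subsection{Weak solutions}
A Leray-Hopf solution on $[0,T)$ is a weak solution $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, weakly continuous in $L^2$, such that
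\[
\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\le\|u(s)\|_2^2+2\int_s^t(f,u)
\]
for almost every $s$ and all $t\in(s,T)$. We call these times $s$ \emph{admissible}, and we put
\[
M=\sup_{t<T}\|u(t)\|_2,\qquad \|f\|=\|f\|_{L^2(0,T;L^2)}.
\]
The solution is regular on $(0,T)$ if $u\in L^\infty_{\rm loc}((0,T);H^1)$.

We use two classical facts; see \cite{Sohr,RRS}. First, if $s$ is admissible and $u(s)\in H^1$, then after time $s$ the solution coincides with the strong solution, of class $C_tH^1\cap L^2_tH^2$, which exists for as long as its $H^1$ norm stays bounded.

Second, call a vector field \emph{smooth} if it is locally Lipschitz in time with values in every $H^m$. Let $v$ be smooth and divergence-free, with $\partial_tv+\PP(v\cdot\nabla v)-\Delta v=g$. Then $w=u-v$ satisfies
\begin{equation}\label{eq:rel}
\|w(t)\|_2^2+2\int_s^t\|\nabla w\|_2^2\le\|w(s)\|_2^2-2\int_s^t(w\cdot\nabla v,w)+2\int_s^t(f-g,w)
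\end{equation}
for admissible $s$ and $t>s$. To see this, add the energy inequality for $u$ to the energy identity for $v$, and subtract twice the equation for $u$ tested with $v$.

\section{Damping, transport and nudging}\label{sec:3}

\subsection{The nudged system}
Let $u$ be a Leray-Hopf solution. Fix $\delta>0$, $N\in\N$, and times $t_0<t_1<T$ with
\begin{equation}\label{eq:t0}
M(T-t_0)\le\delta .
\end{equation}
If $t<t_1$ and $\kappa_\delta(t)>0$, put
\[
n(t)=\min\{q_\delta(t),N\},\qquad \mu(t)=\tfrac94\lambda_{n(t)}^2 .
\]
At all other times put $n(t)=0$ and $\mu(t)=0$. These functions are measurable, since $t\mapsto\|\omega_p(t)\|_\infty$ is lower semicontinuous. We consider
\begin{equation}\label{eq:nudge}
\partial_tv+\PP(v\cdot\nabla v)-\Delta v=\mu(t)\,(u-v)_{\le n(t)},\qquad v(t_0)=0 .
\end{equation}
The terms that are linear in $v$ combine into the multiplier
\[
a(t,\xi)=|\xi|^2+\mu(t)\chi(\xi/\lambda_{n(t)+1}).
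\]
The cutoff equals $1$ when $|\xi|^2\le\mu(t)$, and therefore
\begin{equation}\label{eq:gap}
a(t,\xi)\ge\max\{|\xi|^2,\mu(t)\}\qquad\text{for all }\xi .
\end{equation}
Since $\Delta_pu_k=0$ for $|p-k|>1$, it follows from \eqref{eq:Bern}, \eqref{eq:kappa} and \eqref{eq:t0} that
\begin{equation}\label{eq:data}
\|u_{\le n(t)}(t)\|_{B^1_{\infty,1}}\lesssim M+\sum_{k=0}^{n(t)}\|\omega_k(t)\|_\infty\le\frac{2\delta}{T-t}
\qquad\text{whenever }\mu(t)>0 .
\end{equation}
All implicit constants in this section are independent of $u$, $\delta$, $N$, $t_0$ and $t_1$.

\subsection{Damping of a single block}
The first lemma shows that the damping \eqref{eq:gap} survives in $L^\infty$ in the presence of transport, at a rate that is the same for all blocks. Passing to a frame that moves with the flow is a familiar device for transport-diffusion equations; compare \cite{Hm} and \cite[Chapter 3]{BCD}.

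\begin{lemma}\label{lem:damp}
Let $p\ge0$. Let $v$ and $g$ be smooth vector fields such that $g$ has spectrum in $\mathcal A_p$, $g(t_0)=0$, and
\[
\partial_tg+v\cdot\nabla g+a(t,D)g=F .
\]
Then
\[
\|g(t)\|_\infty\lesssim\int_{t_0}^te^{-\frac12\int_s^t\mu}\Big(\|F(s)\|_\infty+\|\nabla v(s)\|_\infty\|g(s)\|_\infty\Big)\,ds .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} The kernel.

Fix $\psi\in C_c^\infty(\{\frac12<|\eta|<4\})$ equal to $1$ on $\mathcal A_0$. For $s<t$ let $K_{s,t}$ be the convolution kernel on $\R^3$ of the multiplier $\psi(\xi/\lambda_p)\exp(-\int_s^ta(\sigma,\xi)\,d\sigma)$. Put
\[
\Phi(\eta)=\int_s^ta(\sigma,\lambda_p\eta)\,d\sigma,\qquad \theta=(t-s)\lambda_p^2 .
\]
On the support of $\psi$, \eqref{eq:gap} gives $\Phi\ge\frac\theta8+\frac12\int_s^t\mu$. On the same set, a derivative of $\eta\mapsto\chi(\lambda_p\eta/\lambda_{n(\sigma)+1})$ can be nonzero only if $\lambda_{n(\sigma)}$ is comparable to $\lambda_p$, and in that case $\mu(\sigma)\lesssim\lambda_p^2$. Hence $|\partial^\alpha\Phi|\lesssim_\alpha\theta$ for $|\alpha|\ge1$. It follows that, for every $\alpha$,
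\[
|\partial^\alpha(\psi e^{-\Phi})|\lesssim_\alpha(1+\theta)^{|\alpha|}e^{-\theta/8}e^{-\frac12\int_s^t\mu}\lesssim_\alpha e^{-\frac12\int_s^t\mu}.
\]
Integrating by parts in the Fourier integral, we obtain
\begin{equation}\label{eq:kernel}
|K_{s,t}(x)|\lesssim e^{-\frac12\int_s^t\mu}\,\lambda_p^3(1+\lambda_p|x|)^{-6}.
\end{equation}

\textbf{Step 2:} The moving frame.

Fix $t$ and $x_0$, and let $y'(s)=v(y(s),s)$ with $y(t)=x_0$. Translations commute with $a(s,D)$, so $G(x,s)=g(x+y(s),s)$ satisfies $\partial_sG+a(s,D)G=H$, where
\[
H(x,s)=F(x+y(s),s)-\big(v(x+y(s),s)-v(y(s),s)\big)\cdot\nabla G(x,s).
\]
By Bernstein's inequality,
\begin{equation}\label{eq:H}
|H(x,s)|\lesssim\|F(s)\|_\infty+\lambda_p|x|\,\|\nabla v(s)\|_\infty\|g(s)\|_\infty .
\end{equation}
Since $G=\psi(D/\lambda_p)G$, Duhamel's formula gives
\[
g(x_0,t)=G(0,t)=\int_{t_0}^t\int_{\R^3}K_{s,t}(-x)H(x,s)\,dx\,ds .
\]
The lemma follows from \eqref{eq:kernel} and \eqref{eq:H}.
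\end{proof}

\subsection{The nonlinear term}
The next estimate is standard in the theory of the Euler equations in $B^1_{\infty,1}$; see \cite[Chapters 2 and 7]{BCD}. We include the short proof.

\begin{lemma}\label{lem:comm}
For a smooth divergence-free $v$ and $p\ge0$, let $R_p=\Delta_p\PP(v\cdot\nabla v)-v\cdot\nabla v_p$. Then
\[
\sum_{p\ge0}\lambda_p\|R_p\|_\infty\lesssim\|v\|_{B^1_{\infty,1}}^2 .
\]
\end{lemma}

\begin{proof}
Let $X=\|v\|_{B^1_{\infty,1}}$ and $\beta_p=\lambda_p\sum_{k\ge p-3}\|v_k\|_\infty$, so that $\sum_{p\ge0}\beta_p\le16X$. The operator $T_p=\Delta_p\PP$ has kernel $\lambda_p^3h(\lambda_px)$ for a fixed matrix-valued Schwartz function $h$, and $T_pv=v_p$. Write
\[
v^\flat=v_{\le p-4},\qquad v^\sharp=v-v^\flat,\qquad \tilde v=\sum_{|k-p|\le2}v_k .
\]
The spectrum of $v^\flat$ lies in $\{|\xi|\le\lambda_p/8\}$, so $T_p(v^\flat\cdot\nabla v)=T_p(v^\flat\cdot\nabla\tilde v)$. Therefore
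\[
R_p=[T_p,v^\flat\cdot\nabla]\tilde v+T_p(v^\sharp\cdot\nabla v^\flat)+T_p\nabla\cdot(v^\sharp\otimes v^\sharp)-v^\sharp\cdot\nabla v_p .
\]
The commutator equals
\[
\int_{\R^3}\lambda_p^3h(\lambda_py)\Big[\big(v^\flat(x-y)-v^\flat(x)\big)\cdot\nabla\tilde v(x-y)\Big]\,dy ,
\]
which is $O(\lambda_p^{-1}\|\nabla v^\flat\|_\infty\|\nabla\tilde v\|_\infty)$. We also have
\[
\|\nabla v^\flat\|_\infty\lesssim X,\qquad
\lambda_p\|v^\sharp\|_\infty+\|\nabla\tilde v\|_\infty+\|\nabla v_p\|_\infty\lesssim\beta_p .
\]
Thus $\lambda_p\|R_p\|_\infty\lesssim X\beta_p+\beta_p^2\lesssim X\beta_p$, and we sum over $p$.
\end{proof}

\subsection{Bounding the gradient}

\begin{prop}\label{prop:nudge}
There are universal constants $\delta_0,C_0>0$, with $C_0\delta_0\le\frac1{100}$, such that if $\delta\le\delta_0$ and \eqref{eq:t0} holds, then \eqref{eq:nudge} has a unique smooth divergence-free solution on $[t_0,T]$, and
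\begin{equation}\label{eq:Lip}
\|\nabla v(t)\|_\infty\le\frac{C_0\delta}{T-\min\{t,t_1\}} .
\end{equation}
\end{prop}

\begin{proof}
Since $n\le N$, the operator $v\mapsto\mu v_{\le n}$ is bounded on every $H^m$ uniformly in time, and $\mu u_{\le n}\in L^\infty_tH^m$. The usual fixed point argument and $H^m$ energy estimates give a unique smooth local solution, which continues as long as $\int\|\nabla v\|_\infty\,dt$ is finite. So it suffices to prove \eqref{eq:Lip} on the interval of existence.

Testing \eqref{eq:nudge} with $v$ and using \eqref{eq:gap}, we get
\[
\frac d{dt}\|v\|_2^2+2\mu\|v\|_2^2\le2\mu M\|v\|_2\le\mu M^2+\mu\|v\|_2^2 .
\]
Hence $\|v\|_2\le M$, and so $\|v_{-1}\|_\infty\lesssim M$. For $p\ge0$ we have
\[
\partial_tv_p+v\cdot\nabla v_p+a(t,D)v_p=\mu\,\Delta_pu_{\le n}-R_p .
\]
Apply Lemma \ref{lem:damp}, multiply by $\lambda_p$, and sum over $p$. By \eqref{eq:data} and Lemma \ref{lem:comm}, the continuous function $X(t)=\|v(t)\|_{B^1_{\infty,1}}$ satisfies
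\[
X(t)\lesssim M+\int_{t_0}^t\mu(s)e^{-\frac12\int_s^t\mu}\frac{\delta}{T-s}\,ds+\int_{t_0}^tX(s)^2\,ds .
\]
Put $\rho(t)=T-\min\{t,t_1\}$. If $s\le t$ and $\mu(s)>0$, then $T-s\ge\rho(t)$. Moreover $\int_{t_0}^t\mu(s)e^{-\frac12\int_s^t\mu}\,ds\le2$, and $M\le\delta/\rho(t)$ by \eqref{eq:t0}. Therefore
\[
X(t)\le\frac{C_1\delta}{\rho(t)}+C_1\int_{t_0}^tX(s)^2\,ds
\]
with a universal constant $C_1$.

Suppose that $16C_1^2\delta\le1$ and that $X\le2C_1\delta/\rho$ on $[t_0,t]$. Since $\int_{t_0}^t\rho^{-2}\le2/\rho(t)$, we find
\[
X(t)\le\frac{C_1\delta+8C_1^3\delta^2}{\rho(t)}\le\frac32\,\frac{C_1\delta}{\rho(t)} .
\]
As $X(t_0)=0$, continuity gives $X\le2C_1\delta/\rho$ on the whole interval of existence. This is \eqref{eq:Lip} with a universal $C_0$. Finally we decrease $\delta_0$ so that $C_0\delta_0\le\frac1{100}$.
\end{proof}

\section{Relative energy at small time scales}\label{sec:4}
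We first show that a singular solution cannot come too close in $L^2$ to a solution whose gradient is under control.

\begin{lemma}\label{lem:stab}
There is a universal $\epsilon_0>0$ with the following property. Let $u$ be a Leray-Hopf solution, let $t_1$ be admissible, and put $\tau=T-t_1$. Let $v$ be a smooth solution of the unforced Navier-Stokes equations on $[t_1,T]$ with $\|\nabla v(t)\|_\infty\le\tau^{-1}$. If
\[
\|u(t_1)-v(t_1)\|_2^2+\tau\|f\|^2\le\epsilon_0\tau^{1/2},
\]
then $u$ is regular at $T$.
\end{lemma}

\begin{proof}
Let $w=u-v$. From \eqref{eq:rel} and $2|(f,w)|\le\tau\|f\|_2^2+\tau^{-1}\|w\|_2^2$ we get
\[
\|w(t)\|_2^2+2\int_{t_1}^t\|\nabla w\|_2^2\le\epsilon_0\tau^{1/2}+\frac3\tau\int_{t_1}^t\|w\|_2^2 .
\]
By Gronwall's inequality the left side is at most $e^3\epsilon_0\tau^{1/2}$ for all $t\in(t_1,T)$. Put $Y=\tau^{1/2}\|\nabla w\|_2^2$. Then there is an admissible $t_2\in(t_1,T)$ with $Y(t_2)\le e^3\epsilon_0$.

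After $t_2$ the solution $u$ is strong for as long as $Y$ stays bounded. On that interval we test
\[
\partial_tw-\Delta w+\PP(w\cdot\nabla w+v\cdot\nabla w+w\cdot\nabla v)=\PP f
\]
with $-\Delta w$. Integration by parts and the Gagliardo-Nirenberg inequality give
\[
|(w\cdot\nabla w,\Delta w)|\le\|\nabla w\|_3^3\lesssim\|\nabla w\|_2^{3/2}\|\Delta w\|_2^{3/2},
\qquad
|(v\cdot\nabla w,\Delta w)|\le\tau^{-1}\|\nabla w\|_2^2 .
\]
The two remaining terms are bounded by $(\tau^{-1}\|w\|_2+\|f\|_2)\|\Delta w\|_2$. By Young's inequality and the bound on $\|w\|_2$,
\[
Y'\lesssim\tau^{-1}(Y^3+Y+\epsilon_0)+\tau^{1/2}\|f\|_2^2 .
\]
The last term has time integral at most $\epsilon_0$. So, as long as $Y\le1$, Gronwall's inequality yields $Y\le C\epsilon_0$ with $C$ universal. We choose $\epsilon_0$ so that $\max\{C,e^3\}\epsilon_0<1$. Then $Y<1$ on all of $[t_2,T)$, and $u$ is regular at $T$.
\end{proof}

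Next we combine this lemma with the decay produced by the feedback. By uniqueness, the solutions of \eqref{eq:nudge} for two values of $t_1$ agree up to the smaller value. Together they define a smooth solution $v$ on $[t_0,T)$ of the system in which the feedback is never switched off, that is, with
\[
\mu(t)=\min\{\kappa_\delta(t),\tfrac32\lambda_N\}^2\qquad\text{for all }t\in[t_0,T).
\]
From now on $v$ and $\mu$ have this meaning.

\begin{prop}\label{prop:two}
Let $u$ be singular at $T$ and let $\delta\le\delta_0$. Let $t_0$ be an admissible time satisfying \eqref{eq:t0} and $(T-t_0)^{1/2}\|f\|^2\le\epsilon_0/2$. Then $E(t)=\|u(t)-v(t)\|_2^2$ satisfies
\begin{equation}\label{eq:two}
\frac{\epsilon_0}2(T-t)^{1/2}\le E(t)\le C\,(T-t)^{-2C_0\delta}\exp\Big(-2\int_{t_0}^t\mu\Big)
\end{equation}
at every admissible $t\in(t_0,T)$, with $C$ independent of $t$ and $N$.
\end{prop}

\begin{proof}
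\textbf{Step 1:} The lower bound.

Let $t_1\in(t_0,T)$ be admissible. The solution given by Proposition \ref{prop:nudge} for this $t_1$ equals $v(t_1)$ at time $t_1$. On $[t_1,T]$ it solves the unforced equations, and its gradient is at most $(T-t_1)^{-1}$. Since $u$ is singular at $T$, the smallness hypothesis of Lemma \ref{lem:stab} must fail. By the choice of $t_0$, this gives $E(t_1)\ge\frac{\epsilon_0}2(T-t_1)^{1/2}$.

\textbf{Step 2:} The upper bound.

Let $w=u-v$ and apply \eqref{eq:rel} with $g=\mu w_{\le n}$. By Plancherel's theorem and \eqref{eq:gap},
\[
\|\nabla w\|_2^2+\mu\,(w_{\le n},w)\ge\mu E .
\]
By \eqref{eq:Lip} we have $|(w\cdot\nabla v,w)|\le C_0\delta(T-t)^{-1}E$. By Step 1, for almost every $t$,
\[
|(f,w)|\le\gamma E,\qquad \gamma(t):=(2/\epsilon_0)^{1/2}(T-t)^{-1/4}\|f(t)\|_2 .
\]
The function $\gamma$ belongs to $L^1(t_0,T)$ and does not depend on $N$. Hence
\[
E(t)\le E(s)+\int_s^tkE,\qquad k(t):=-2\mu(t)+\frac{2C_0\delta}{T-t}+2\gamma(t),
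\]
for admissible $s\ge t_0$ and all $t\in(s,T)$.

In other words, $E(t)-\int_{t_0}^tkE$ is nonincreasing on the set of admissible times. After a modification at the other times, $E$ is therefore locally of bounded variation on $[t_0,T)$, and $dE\le kE\,dt$ as measures. Since $k$ is locally integrable, $E(t)\exp(-\int_{t_0}^tk)$ is nonincreasing. As $E(t_0)\le M^2$, the upper bound follows with $C=M^2(T-t_0)^{2C_0\delta}\exp(2\|\gamma\|_{L^1})$.
\end{proof}

\section{Proof of main theorems}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Choose $t_0$ as in Proposition \ref{prop:two}. Taking logarithms in \eqref{eq:two} gives
\[
\int_{t_0}^t\min\{\kappa_\delta,\tfrac32\lambda_N\}^2\,ds\le\Big(\frac14+C_0\delta\Big)\log\frac1{T-t}+C
\]
for admissible $t$, with $C$ independent of $t$ and $N$. Both sides are continuous in $t$, so the inequality holds on all of $(t_0,T)$. Letting $N\to\infty$, we obtain \eqref{eq:wave} by monotone convergence.
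\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BKM}]
Put $A_p=\int_{I_p}\|\omega_p\|_\infty\,dt$, which is finite by \eqref{eq:Bern}. If (i) holds, then $\|\omega_p\|_\infty\lesssim\lambda_p^{3/2}\|\nabla u\|_2$ gives $A_p=O(\lambda_p^{-1/2})$, and (ii) follows. Clearly (ii) implies (iii). It remains to show that (iii) fails when $u$ is singular at $T$.

Let $J_q=I_q\setminus I_{q+1}$ and $W_q(t)=\sum_{p=0}^q\|\omega_p(t)\|_\infty$. The intervals $J_q$ with $q\ge p$ are disjoint subsets of $I_p$. Hence
\begin{equation}\label{eq:Fubini}
\sum_{q=0}^N\int_{J_q}W_q\,dt=\sum_{p=0}^N\sum_{q=p}^N\int_{J_q}\|\omega_p\|_\infty\,dt\le\sum_{p=0}^NA_p .
\end{equation}
So the factor $p$ that is lost by summing the blocks on one window disappears on average over the windows.

Apply Theorem \ref{thm:wave} with $\delta=\delta_0$, and choose $q_0$ with $I_{q_0}\subset(t_0,T)$. For $q\ge q_0$ we have $|J_q|=\frac3{16}\lambda_q^{-2}$. Let
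\[
Z_q=\{t\in J_q:\ (T-t)W_q(t)>\delta_0\}.
\]
On $Z_q$ we have $W_q>4\delta_0\lambda_q^2$, and on $J_q\setminus Z_q$ we have $\kappa_{\delta_0}\ge\frac32\lambda_q$. By Chebyshev's inequality,
\[
\int_{J_q}\kappa_{\delta_0}^2\,dt\ge\frac94\lambda_q^2\big(|J_q|-|Z_q|\big)\ge\frac{27}{64}-\frac9{16\delta_0}\int_{J_q}W_q\,dt .
\]
We sum over $q_0\le q\le N$ and use \eqref{eq:Fubini}, together with \eqref{eq:wave} at $t=T-4^{-N-2}$. Since $C_0\delta_0\le\frac1{100}$, this gives
\[
\frac{27}{64}N-\frac9{16\delta_0}\sum_{p=0}^NA_p\le\frac{26}{100}N\log4+C,
\]
with $C$ independent of $N$. Now $\frac{27}{64}>0.42$ and $\frac{26}{100}\log4<0.37$. Therefore
\[
\liminf_{N\to\infty}\frac1N\sum_{p=0}^NA_p\ge\frac{16\delta_0}{9}\cdot\frac1{20}>\frac{\delta_0}{20},
\]
and the theorem holds with $\delta_{BKM}=\delta_0/20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We cut the solution off in a shell where it is regular, following Neustupa and Penel \cite{NP}. We may take $x_0=0$.

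Let $\Sigma$ be the closed set of points $x$ such that $u$ is unbounded on $B_\epsilon(x)\times(T-\epsilon^2,T)$ for every small $\epsilon$. By the Caffarelli-Kohn-Nirenberg theorem \cite{CKN}, in its form for backward cylinders (see \cite{GKT}), $\Sigma$ has one-dimensional Hausdorff measure zero. So $\{|x|:x\in\Sigma\}$ is a closed null set. We can therefore choose $r_0,d>0$ such that, with $r_j=r_0+jd$, we have $r_5<R$ and the shell $\{r_0\le|x|\le r_5\}$ misses $\Sigma$. By compactness, $u$ is bounded on this shell for times near $T$.

By interior regularity for bounded solutions \cite{Serrin,RRS}, there is $T'<T$ such that all spatial derivatives of $u$ are bounded on compact subsets of the open shell, uniformly in $t\in[T',T)$. The same holds for the pressure $\pi=(-\Delta)^{-1}\nabla\cdot(\nabla\cdot(u\otimes u)-f)$, because the contribution of $u\otimes u$ from a positive distance is controlled by $M^2$. By the equation it also holds for $\partial_tu$.

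Take $\phi\in C_c^\infty(B_{r_4})$ equal to $1$ near $\overline{B_{r_3}}$, and let $S=\{r_3<|x|<r_4\}$. The function $u\cdot\nabla\phi$ is supported in $S$ and has mean zero. Let $\mathcal B$ be the Bogovskii operator of $S$. It is a linear right inverse of the divergence on functions of mean zero, bounded from $H^m_0(S)$ to $H^{m+1}_0(S)$ for every $m$ \cite[Section III.3]{Galdi}. Then
\[
U=\phi u-\mathcal B(u\cdot\nabla\phi)
\]
is divergence-free, equals $u$ on $B_{r_3}$, and vanishes outside $B_{r_4}$. It solves \eqref{eq:NSE} with pressure $\phi\pi$ and a force that equals $f$ on $B_{r_3}$, is bounded on $S\times[T',T)$, and vanishes elsewhere. In particular $U$ is a Leray-Hopf solution on $[T',T)$ with force in $L^2_tL^2_x$.

If $|x|\le r_2$, then $U=u$ on $B_d(x)$. If $|x|\ge r_2$, then $\nabla U$ is bounded on $B_d(x)$, uniformly in $x$ and $t$. The kernel of $\Delta_p$ and its gradient decay rapidly outside $B_{d/2}(0)$, uniformly in $p$, and both $u$ and $U$ are bounded in $L^2$. It follows that
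\[
\|\nabla\times U_p(t)\|_\infty\le\|\omega_p(t)\|_{L^\infty(B_R)}+C,
\]
with $C$ independent of $p$ and $t$. Since $|I_p|\to0$, the solution $U$ satisfies condition (iii) of Theorem \ref{thm:BKM}. Thus $u\in L^\infty_tL^6(B_{r_3})$ for times near $T$, and Serrin's interior criterion \cite{Serrin,GKT} shows that $0\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We use the local theory in $L^6(\R^3)$ \cite{Giga,RRS}. There is a universal $\epsilon_1\in(0,1)$ such that every divergence-free $V_0\in L^2\cap L^6$ with $\tau^{1/4}\|V_0\|_6\le\epsilon_1$ generates a finite energy solution $V$ on a closed time interval of length $\tau$, regular after the initial time, with $\|V(t)\|_6\le2\|V_0\|_6$. This solution lies in the Serrin class, so weak-strong uniqueness and \eqref{eq:rel} apply to it. In particular we have Leray's bound
\[
L(t):=(T-t)^{1/4}\|u(t)\|_6\ge\epsilon_1\qquad\text{for }0<t<T .
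\]

Suppose that $\|u(t)-u(T-)\|_r\le\delta(T-t)^{\frac{3-r}{2r}}$ for all $t\in(t_0,T)$, where $\delta\le\frac12$. We show that this is impossible if $\delta$ is a small universal constant. Let $\epsilon\le\epsilon_1/2$ be a constant to be chosen, and fix $s\in(t_0,T)$. Both the assumption and $L$ are invariant under the Navier-Stokes scaling, so we may take $T-s=1$. Put
\[
\tau=\big(\epsilon/L(s)\big)^4<1,\qquad g=u(T-\tau)-u(s).
\]
Since $r\le3$, we have $\|g\|_r\le2\delta$. Split $g$ into $g^{(1)}=g1_{|g|\le1}$ and $g^{(2)}=g1_{|g|>1}$. Then
\[
\|g^{(1)}\|_6\le(2\delta)^{r/6}\le(2\delta)^{1/3},\qquad \|g^{(2)}\|_2\le(2\delta)^{r/2}\le2\delta .
\]
Let $V_0=u(s)+\PP g^{(1)}$, so that $u(T-\tau)=V_0+\PP g^{(2)}$. Since $L(s)\ge\epsilon_1$, for small $\delta$ we have $\|V_0\|_6\le2L(s)$, that is, $\tau^{1/4}\|V_0\|_6\le2\epsilon$. Hence the solution $V$ with $V(T-\tau)=V_0$ exists up to time $T$, and $\tau^{1/4}\|V(t)\|_6\le4\epsilon$.

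For $w=u-V$ we have
\[
|(w\cdot\nabla V,w)|=|(w\cdot\nabla w,V)|\lesssim\|V\|_6\|w\|_2^{1/2}\|\nabla w\|_2^{3/2},
\qquad \int_{T-\tau}^T\|V\|_6^4\,dt\lesssim1 .
\]
So \eqref{eq:rel}, Young's inequality and Gronwall's inequality give
\[
\int_{T-\tau}^T\|\nabla w\|_2^2\,dt\lesssim\|g^{(2)}\|_2^2\lesssim\delta^2 .
\]
Hence $\|w(s')\|_6\lesssim\delta\tau^{-1/2}$ at some time $s'\in(T-\tau,T)$, and
\[
L(s')\le\tau^{1/4}\big(\|V(s')\|_6+\|w(s')\|_6\big)\le4\epsilon+C\delta\tau^{-1/4}=4\epsilon+\frac{C\delta}{\epsilon}L(s)
\]
with $C$ universal.

Choose $\epsilon=\epsilon_1/16$, and then $\delta$ so small that also $C\delta/\epsilon\le\frac12$. Since $s$ was arbitrary, $\ell=\inf_{(t_0,T)}L$ satisfies $\ell\le4\epsilon+\ell/2$. Thus $\ell\le\epsilon_1/2$, contradicting Leray's bound. The theorem holds with $\delta_L=\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. \textbf{24} (2014), 277--304.

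\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BB} A. Balakrishna and A. Biswas, \emph{A novel regularity criterion for the three-dimensional Navier-Stokes equations based on finitely many observations}, arXiv:2211.15048.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{BP} A. Biswas and R. Price, \emph{Continuous data assimilation for the three dimensional Navier-Stokes equations}, arXiv:2003.01329.

\bibitem{BG} Z. Bradshaw and Z. Gruji\'c, \emph{Frequency localized regularity criteria for the 3D Navier-Stokes equations}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 125--133.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

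\bibitem{Cal} C. P. Calder\'on, \emph{Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. \textbf{318} (1990), 179--200.

\bibitem{CD} A. Cheskidov and M. Dai, \emph{Regularity criteria for the 3D Navier-Stokes and MHD equations}, arXiv:1507.06611.

\bibitem{CS} A. Cheskidov and R. Shvydkoy, \emph{A unified approach to regularity problems for the 3D Navier-Stokes and Euler equations: the use of Kolmogorov's dissipation range}, J. Math. Fluid Mech. \textbf{16} (2014), 263--273.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Giga} Y. Giga, \emph{Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier-Stokes system}, J. Differential Equations \textbf{62} (1986), 186--212.

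\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai, \emph{Interior regularity criteria for suitable weak solutions of the Navier-Stokes equations}, Comm. Math. Phys. \textbf{273} (2007), 161--176.

\bibitem{Hm} T. Hmidi, \emph{R\'egularit\'e h\"old\'erienne des poches de tourbillon visqueuses}, J. Math. Pures Appl. \textbf{84} (2005), 1455--1495.

\bibitem{LR} Z. Lei and X. Ren, \emph{A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing}, arXiv:2611.41379.

\bibitem{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{Luo} X. Luo, \emph{A Beale-Kato-Majda criterion with optimal frequency and temporal localization}, arXiv:1803.05569.

\bibitem{NP} J. Neustupa and P. Penel, \emph{Regularity of a suitable weak solution to the Navier-Stokes equations as a consequence of regularity of one velocity component}, in Applied Nonlinear Analysis, Kluwer/Plenum, 1999, 391--402.

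\bibitem{OAI} OpenAI, \emph{Finite time blowup for Navier-Stokes}, manuscript, September 2026.

\bibitem{Pl} F. Planchon, \emph{An extension of the Beale-Kato-Majda criterion for the Euler equations}, Comm. Math. Phys. \textbf{232} (2003), 319--326.

\bibitem{RRS} J. C. Robinson, J. L. Rodrigo and W. Sadowski, \emph{The Three-Dimensional Navier-Stokes Equations: Classical Theory}, Cambridge University Press, 2016.

\bibitem{Serrin} J. Serrin, \emph{On the interior regularity of weak solutions of the Navier-Stokes equations}, Arch. Ration. Mech. Anal. \textbf{9} (1962), 187--195.

\bibitem{Sohr} H. Sohr, \emph{The Navier-Stokes Equations: An Elementary Functional Analytic Approach}, Birkh\"auser, 2001.

\end{thebibliography}

\end{document}
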